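# Complete spectrum of the $g\ell(n)$ Gaudin model with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Lax matrix of the rational Gaudin model with boundary, we determine the complete spectrum of its $g\ell(n)$ version, for arbitrary finite-dimensional representations and a diagonalisable reflection matrix. The derivation replaces the boundary by one more site, which carries a generalised Verma module. The joint eigenvalues are exactly the Fuchsian operators with prescribed exponents whose solutions are polynomial up to square roots, for odd $n$, or up to logarithms, for even $n$. This holds for all non-singular complex values of the parameters. Throughout the self-adjoint range we also find every joint eigenspace. It is one multiplet of the boundary symmetry for odd $n$, and an explicit sum of $2^\kappa$ multiplets for even $n$. For $n=2$ it follows that the known Bethe equations have no solutions beyond the equator and account for only one state in each doublet.

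## 1 Introduction

The spin models introduced by Gaudin [1] were placed in the framework of the quantum inverse scattering method by Sklyanin [2]. Feigin, Frenkel and Reshetikhin constructed their higher Hamiltonians [3], and Talalaev found a determinant formula for them in the case of $g\ell(n)$ [4]. For the periodic $g\ell(n)$ model the spectral problem was settled by Mukhin, Tarasov and Varchenko [5], who identified the joint eigenvalues with Fuchsian operators having only polynomial solutions.

Less is known in the presence of a boundary [6]. Cirilo António, Manojlović, Ragoucy and Salom [7] derived the generating function of the $s\ell(2)$ Hamiltonians for the general reflection matrix and constructed Bethe vectors with up to four excitations. Equivalent Bethe equations appear in [8]. The Bethe vectors for any number of excitations, and their scalar products, were later obtained in [9]. Models of higher rank were studied in [10, 11, 12]. Lukyanenko, Isaac and Links observed, for spin $\frac12$, that the rational model with boundary is equivalent to a trigonometric model without one [13]. Trigonometric models are related to spaces of quasi-polynomials [14, 15] and to Verma modules, and Ilin, Kamnitzer and Rybnikov proved that their spectrum is simple for a generic twist, under reality conditions [16]. However, the twist imposed by the boundary is not generic, and for even $n$, including $n=2$, it is resonant. To our knowledge, these works leave open which eigenvalues occur and with what multiplicities.

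Here we answer both questions for every $n$ and arbitrary highest weights. Theorem 1 identifies the spectrum with an explicit set of differential operators, with no genericity assumption. Theorem 2 gives all joint eigenspaces at every point of the self-adjoint range. We use the periodic theorem of [5], together with the idea from that paper of treating the inhomogeneities as variables. There are two essential new steps. The first shows that the variety of eigenvalues remains smooth at the relevant resonant points. The second factorises the leading coefficient of a Baxter operator, and this excludes accidental degeneracies.

Special cases of the degeneracy have antecedents. For $n=2$ it is an instance of the duality known in the $p+ip$ pairing model [17, 18]. Our families of $2^\kappa$ multiplets come from Lusztig's constructible characters of type $B$ [19]. Bonnafé and Rouquier conjectured that these characters govern the Gaudin operators of the hyperoctahedral group at generic positions, see [20, 21]. That setting corresponds to vector representations at all sites.

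This paper is organized as follows. Section 2 recalls the periodic model and Section 3 the reflection matrix. The commuting Hamiltonians with boundary terms are constructed in Section 4, and their algebraic structure is studied in Section 5. The spectrum is derived in Section 6 and the eigenspaces in Section 7. Section 8 contains our conclusions. The local analysis at resonance is carried out in Appendix A, and the combinatorics in Appendix B.

## 2 $g\ell(n)$ Gaudin model

Let $E_{ij}^{(m)}$ be the generators of $g\ell(n)$ acting in a module $V_m$, and let $S_m$ be the matrix with entries $(S_m)_{ij}=E^{(m)}_{ji}$. The Lax matrix and its row determinant are
$$
L(x)=\sum_m\frac{S_m}{x-z_m},\qquad
\mathcal D=\operatorname{rdet}\big(\partial-L(x)\big)=\partial^n+\sum_{i=1}^nB_i(x)\,\partial^{n-i}. \tag{2.1}
$$
For any modules and any points $z_m$, the operators $B_i(x)$ commute with each other and with the diagonal action of $g\ell(n)$ [4, 5]. Expanding the determinant gives
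$$
B_1=-\operatorname{tr}L,\qquad \operatorname{tr}L^2=B_1^2+(n-1)B_1'-2B_2 . \tag{2.2}
$$
A joint eigenvalue is recorded as the scalar differential operator $D$ obtained by replacing each $B_i$ by its eigenvalue.

By the *degrees* of a space of polynomials we mean the set of degrees of its non-zero elements. Its *orders* at a point are their orders of vanishing there. An exponent $a$ at infinity refers to the growth $x^a$. We use the following result of [5].

**(P)** *Let the $V_m$ be irreducible, with highest weights given by partitions $\Lambda_m$, and let the $z_m$ be distinct. Let $\Lambda_\infty$ be a partition of $\sum|\Lambda_m|$ with at most $n$ parts. The joint eigenvalues on the singular vectors of weight $\Lambda_\infty$ are exactly the monic operators whose kernel is a space of polynomials with degrees $\Lambda_{\infty,i}+n-i$ and with orders $\Lambda_{m,i}+n-i$ at $z_m$, $i=1,\dots,n$.*

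## 3 Reflection equation

For the Yang R-matrix, the reflection equation [6]
$$
R_{12}(\lambda-\lambda')K_1(\lambda)R_{21}(\lambda+\lambda')K_2(\lambda')=K_2(\lambda')R_{12}(\lambda+\lambda')K_1(\lambda)R_{21}(\lambda-\lambda')
$$
is solved by $K(\lambda)=\xi+\lambda J$ with $J^2=\nu^2$. For $n=2$ this includes the general matrix of [7], where $\nu^2=1+\phi\psi$. We assume that $\nu\ne0$ and that $J$ is not scalar. A constant similarity transformation, applied in the auxiliary space and at all sites, then gives
$$
K(\lambda)=(\xi+\nu\lambda)\,\Pi+(\xi-\nu\lambda)(1-\Pi). \tag{3.1}
$$
Here $\Pi$ projects on the first $q$ coordinates, $n=p+q$, and the sign of $\nu$ is chosen so that $p\ge q\ge1$. We write $\Pi_m=\sum_{i\le q}E^{(m)}_{ii}$.

The space of states is $\mathcal H=V_1\otimes\dots\otimes V_N$, where $V_m$ is irreducible with highest weight a non-empty partition $\Lambda_m$. We put $\ell=\sum|\Lambda_m|$. The boundary preserves the subalgebra $\mathfrak k=g\ell(q)\oplus g\ell(p)$, and
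$$
\mathcal H=\bigoplus_\mu W_\mu\otimes\mathcal H_\mu .
$$
The *label* $\mu=(\mu',\mu'')$ is a pair of partitions, with at most $q$ and $p$ parts respectively, such that $|\mu'|+|\mu''|=\ell$. The $\mathfrak k$-module $W_\mu$ is irreducible with highest weight $\mu$, and $\mathcal H_\mu$ is the space of $\mathfrak k$-highest vectors of that weight. We encode $\mu$ by two sets,
$$
d=\{\mu''_a+p-a\}_{a=1}^p,\qquad e=\{\mu'_i+q-i+\theta_0\}_{i=1}^q,\qquad \theta_0=\frac{p-q}{2}, \tag{3.2}
$$
and we write $M=|\mu''|$. Notice that $\theta_0$ is an integer exactly when $n$ is even.

## 4 $g\ell(n)$ Gaudin model with boundary terms

As in [7], the Lax matrix and the generating function of the Hamiltonians are
$$
\mathcal L(\lambda)=\sum_{m=1}^N\left(\frac{S_m}{\lambda-\alpha_m}+\frac{K(\lambda)S_mK^{-1}(\lambda)}{\lambda+\alpha_m}\right),\qquad \tau(\lambda)=\operatorname{tr}\mathcal L^2(\lambda). \tag{4.1}
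$$
We introduce
$$
x=\xi^2-\nu^2\lambda^2,\qquad x_m=\xi^2-\nu^2\alpha_m^2,\qquad w(x)=\prod_m(x-x_m)^{|\Lambda_m|}.
$$
Throughout, the $x_m$ are distinct and non-zero. This says only that the $\alpha_m^2$ are distinct and the matrices $K(\alpha_m)$ are invertible.

Split $S_m=S_m^0+S_m^++S_m^-$, where $S^+_m=\Pi S_m(1-\Pi)$ and $S^-_m=(1-\Pi)S_m\Pi$. Substitution of (3.1) into (4.1) gives
$$
\mathcal L(\lambda)=\sum_m\frac{2\lambda}{\lambda^2-\alpha_m^2}\left(S^0_m+\frac{\xi-\nu\alpha_m}{\xi-\nu\lambda}S^+_m+\frac{\xi+\nu\alpha_m}{\xi+\nu\lambda}S^-_m\right).
$$
In the spirit of [13], we conjugate by $\Pi+(\xi+\nu\lambda)(1-\Pi)$ in the auxiliary space and by $\Theta=\prod_m(\xi+\nu\alpha_m)^{-\Pi_m}$ in $\mathcal H$. The Lax matrix becomes
$$
-2\nu^2\lambda\left(\sum_m\frac{S_m}{x-x_m}-\frac{S^+}{x}\right),\qquad S^+=\sum_mS_m^+ . \tag{4.2}
$$

Our next step is to interpret the pole at $x=0$ as a site. Let $\theta$ be an auxiliary complex parameter, and put $k=\theta-p$ and $\varepsilon=\theta-\theta_0$. Let $\mathfrak u$ be the span of the $E_{ai}$ with $i\le q<a$. Let $V_0$ be the generalised Verma module of highest weight $(k^q,0^p)$, which is freely generated over $U(\mathfrak u)$ by its highest vector $v_0$. The map $v\mapsto v_0\otimes v$ identifies
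$$
\mathcal H\cong (V_0\otimes\mathcal H)/\mathfrak u(V_0\otimes\mathcal H). \tag{4.3}
$$
Therefore the operators $B_i(x)$ of the periodic Lax matrix
$$
L_\theta(x)=\frac{S_0}{x}+\sum_m\frac{S_m}{x-x_m} \tag{4.4}
$$
act in $\mathcal H$. They commute with each other and with $\mathfrak k$, and they are polynomial in $\theta$.

In the quotient (4.3) we may replace $E^{(0)}_{ai}$ by $-\sum_mE^{(m)}_{ai}$. From this and from the commutation relations we obtain
$$
\operatorname{tr}S_0S_m=k\Pi_m-\operatorname{tr}S^+S^-_m,\qquad \operatorname{tr}S_m^-S^+=\operatorname{tr}S^+S_m^-+n\Pi_m-q|\Lambda_m| . \tag{4.5}
$$
Hence the traces of the squares of (4.4) and of the bracket in (4.2) differ by a scalar when $k=-n/2$, that is, when $\theta=\theta_0$. Using $\operatorname{tr}S_0^2=qk\theta$ and (2.2), we find at this value
$$
\Theta\,\tau(\lambda)\,\Theta^{-1}=4\nu^4\lambda^2\left(B_1^2+(n-1)B_1'-2B_2+\frac{qn(p-q)}{4x^2}+\frac{q\,w'}{x\,w}\right). \tag{4.6}
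$$
This shows that the operators $\Theta^{-1}B_i(x)\Theta$ at $\theta=\theta_0$ are the Gaudin Hamiltonians with boundary terms, together with their higher analogues. For $n=2$ they carry the same information as the generating function of [7], which differs from $\tau$ by a scalar function. From now on we omit $\Theta$.

For an integer $k\ge\ell$ we may replace $V_0$ in (4.3) by its finite-dimensional irreducible quotient. Indeed, the kernel of the quotient map has $\mathfrak u$-degree at least $k+1$. Its tensor product with $\mathcal H$ therefore has total $\Pi$-weight below $qk$, whereas (4.3) has weight at least $qk$. The space $\mathcal H_\mu$ then becomes the space of singular vectors of weight $(k^q+\mu',\mu'')$, and (P) applies. In particular, every joint eigenvalue on $\mathcal H_\mu$ is Fuchsian, with exponents
$$
\begin{aligned}
&0,\dots,p-1\ \text{ and }\ \theta,\dots,\theta+q-1 &&\text{at } x=0,\\
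&\Lambda_{m,i}+n-i,\quad i=1,\dots,n, &&\text{at } x=x_m,\\
&d\ \text{ and }\ e+\varepsilon &&\text{at } x=\infty .
\end{aligned} \tag{4.7}
$$
This assertion says that certain matrices, polynomial in $\theta$, are nilpotent. It therefore holds for all $\theta$, with exponents counted with multiplicity.

## 5 Hecke algebra relations

It is useful to apply the same construction to $\mathcal E=(\mathbb C^n)^{\otimes\ell}$, with non-zero positions $y_1,\dots,y_\ell$ and $w=\prod(x-y_j)$. The matrices $(xw)^nB_i$ are polynomial in $x$, $\theta$ and $y$, so the positions may coincide. Let $y^0$ be a point at which $x_m$ is repeated $|\Lambda_m|$ times, and let $\Sigma$ be its stabiliser in the symmetric group $\mathfrak S_\ell$. At $y^0$, Schur–Weyl duality gives
$$
\mathcal E_\mu=\bigoplus_{\Lambda'}\,[\Lambda']\otimes\mathcal H_\mu(\Lambda'). \tag{5.1}
$$
The sum is over the collections of highest weights with $|\Lambda'_m|=|\Lambda_m|$, and $[\Lambda']$ is the corresponding irreducible representation of $\Sigma$. By (4.7), different summands have no joint eigenvalue in common.

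For distinct positions, (4.5) shows that the residues of $\frac12\operatorname{tr}L_\theta^2$ at the $y_j$ are
$$
H_j=\frac{\Omega_j}{y_j}+\sum_{l\ne j}\frac{\mathcal P_{jl}}{y_j-y_l},\qquad
\Omega_j=k\Pi_j-q(1-\Pi_j)-\sum_{l\ne j}\mathcal P_{jl}\Pi_l(1-\Pi_j), \tag{5.2}
$$
where $\mathcal P_{jl}$ is the permutation and $\Omega_j$ represents $\operatorname{tr}S_0S_j$.

When $|y_1|\ll\dots\ll|y_\ell|$, the operators $y_jH_j$ tend to the Jucys–Murphy elements $X_j=\Omega_j+\sum_{l<j}\mathcal P_{lj}$. For an integer $k\geq\ell$, the Pieri rule labels their eigenvectors in $\mathcal E_\mu$ by the standard tableaux of shape $(\mu',\mu'')$. The eigenvalue of $X_j$ is the content of the box $j$, shifted by $k$ in $\mu'$ and by $-q$ in $\mu''$. These eigenvalues separate the tableaux. Consequently the $H_j$ have simple joint spectrum on $\mathcal E_\mu$ for generic $(\theta,y)$.

Let $(\cdot,\cdot)$ be the standard bilinear form on $\mathcal E$, and define
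$$
\langle v,v'\rangle=\Big(v,\ \prod_jy_j^{\Pi_j}\,v'\Big). \tag{5.3}
$$
This form is non-degenerate on $\mathcal E_\mu$. In $H_j$ the coefficient of $\mathcal P_{jl}$ is $y_l/(y_j(y_j-y_l))$ on states with $\Pi_l=1$ and $\Pi_j=0$, and it is $1/(y_j-y_l)$ otherwise. So the $H_j$ are symmetric for (5.3). On $\mathcal E_\mu$ the $B_i$ are generically polynomials in the $H_j$, and hence they are symmetric for all $(\theta,y)$. In particular, for real $\theta$ and positive $y_j$, distinct or not, they are self-adjoint and can be diagonalised simultaneously.

The operators $\mathcal P_{jl}$ and $X_j$ define an action of the degenerate affine Hecke algebra $\mathbb H$ on $\mathcal E$ [22]. Every Laurent coefficient of $B_i$ is the image of an element of $\mathbb H$. To see this, note that it comes from an invariant element of $U(g\ell(n))\otimes\operatorname{End}\mathcal E$. By the first fundamental theorem of invariant theory, applied to the associated graded algebra, such invariants are generated by the permutations, the elements $\operatorname{tr}S_0S_j$ and the centre of $U(g\ell(n))$. The centre acts in $V_0$ by scalars.

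For even $n$ we will need the composition factors of $\mathcal E_\mu$ at $\theta_0$. Call an integer *single* if it occurs once in the multiset $d\sqcup e$. A *diagram* $C$ consists of this multiset and of non-crossing arcs that join disjoint pairs of single points $\ge\theta_0$, with no unmatched single point beneath an arc. The diagram is *compatible* with $\mu$ if every arc joins a point of $d$ to a point of $e$, and all unmatched single points lie in $d$. It then has
$$
\kappa=q-|d\cap e|
$$
arcs. It is compatible with exactly $2^\kappa$ labels, obtained by choosing which end of each arc belongs to $d$.

Let $\mu(C)$ be the label for which all left ends belong to $d$. We call such labels *standard*. By the usual matching of parentheses, $C$ is determined by $\mu(C)$, and a label is standard if and only if there is an injection $\iota:e\to d$ with $\theta_0\le\iota(a)\le a$.

The known decomposition numbers of level two [19, 23], recalled in Appendix B, give
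$$
[\mathcal E_\mu]=\sum_{C\text{ compatible with }\mu}[\mathbb S_C] \tag{5.4}
$$
in the Grothendieck group. Here $\mathbb S_C$ is a simple $\mathbb H$-module that depends only on $C$.

## 6 Bethe ansatz

We first describe the differential operators that take the place of the Bethe equations. Let $D$ be a monic Fuchsian operator of order $n$, singular only at $0,x_1,\dots,x_N,\infty$. Suppose that its exponents at $0$ and at the $x_m$ are those of (4.7) with $\theta=\theta_0$. We call $D$ *admissible* if its kernel is spanned by $p$ polynomials and by $q$ functions of the form
$$
\sqrt x\,g(x)\quad(n\text{ odd}),\qquad\qquad f(x)\log x+h(x)\quad(n\text{ even}), \tag{6.1}
$$
where $f,g,h$ are polynomials.

Every admissible operator has a *type* $(d,e)$, defined as follows. The exponents at $0$ force the space $U$ of polynomial solutions to have dimension $p$ and orders $0,\dots,p-1$ there. Let $d$ be its degrees, and let $e$ be the remaining exponents at infinity. For odd $n$ these are the growth rates of the solutions $\sqrt x\,g$, which are distinct and at least $\theta_0$.

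For even $n$, the monodromy around $0$ shows that the polynomials $f$ in (6.1) form a $q$-dimensional subspace $F\subset U$. After subtracting an element of $U$ we have $h=O(x^p)$, so the order of $f$ at $0$ must be a double exponent. Thus $F$ has orders $\theta_0,\dots,\theta_0+q-1$. Alternatively, we may normalise $h$ to contain no monomial $x^j$ with $j\in d$. With this normalisation the polynomials $f+h$ form a $q$-dimensional space $\Gamma$, and the leading terms at infinity show that $e$ is the set of degrees of $\Gamma$. Since $\theta_0\le\deg f\le\deg(f+h)$, the degrees of $F$ provide an injection $\iota$ as in Section 5.

In both cases the Fuchs relation shows that $(d,e)$ is a label. For even $n$ it is standard.

To compare admissible operators with eigenvalues we let $\theta$ and $y$ vary. Put
$$
\mathcal R=\mathbb C[\theta,y_1^{\pm1},\dots,y_\ell^{\pm1}]^{\mathfrak S_\ell},\qquad
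\mathcal V=\big(\mathcal E_\mu\otimes\mathbb C[\theta,y_1^{\pm1},\dots,y_\ell^{\pm1}]\big)^{\mathfrak S_\ell}.
$$
The module $\mathcal V$ is projective over $\mathcal R$, of rank $\dim\mathcal E_\mu$. Let $\mathcal A\subset\operatorname{End}_{\mathcal R}\mathcal V$ be the $\mathcal R$-algebra generated by the coefficients of the polynomials $(xw)^nB_i$. Let $Z_\mu=\operatorname{Spec}\mathcal A$.

After the flat extension of scalars to $\mathbb C[\theta,y^{\pm1}]$, this algebra acts faithfully in $\mathcal E_\mu\otimes\mathbb C[\theta,y^{\pm1}]$. Hence the points of $Z_\mu$ are the pairs $(\theta,D)$ in which $D$ is a joint eigenvalue on $\mathcal E_\mu$ for some $y$. The algebra $\mathcal A$ is finite and torsion free over $\mathcal R$, and the generic spectrum is simple. Therefore $Z_\mu$ is reduced, each of its components maps onto $\operatorname{Spec}\mathcal R$, and $\mathcal V$ has generic rank one over $\mathcal A$.

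Let $\mathcal X$ be the variety of triples $(\theta,U,G)$ with the following properties:

- $U$ is a space of polynomials with degrees $d$ and with orders $0,\dots,p-1$ at $0$;
- $G$ is a space of polynomials with degrees $e-\theta_0$ and with orders $0,\dots,q-1$ at $0$;
- $\theta$ avoids the finitely many integers for which two exponents (4.7) at $0$, or two at $\infty$, coincide.

This is an open subset of the product of a line and two Schubert cells, so it is smooth and irreducible. The Wronskian of $U\oplus x^\theta G$ is proportional to $x^{qk}w(x)$, where $w$ is monic of degree $\ell$ and $w(0)\ne0$. To the triple we attach the monic operator with kernel $U\oplus x^\theta G$.

Suppose that $\theta$ is a large integer and that $w$ has simple roots. A space of polynomials described by (P) is then the direct sum of its elements of degree below $\theta$ and its elements divisible by $x^\theta$. So (P) says that these points of $Z_\mu$ are exactly the operators attached to the corresponding points of $\mathcal X$. Such points are Zariski dense in both varieties. This shows that *$Z_\mu$ is the closure of the image of $\mathcal X$*.

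We now recover the solutions from the operator. Write
$$
x^nD\,x^s=\sum_{r\ge0}A_r(s)\,x^{s+r},\qquad A_0(s)=\prod_{j=0}^{p-1}(s-j)\prod_{i=0}^{q-1}(s-\theta-i), \tag{6.2}
$$
where $A_r\in\mathcal A[s]$. On $\mathcal X$ the space $U$ has a unique basis $u_j=x^j+O(x^p)$, $j=0,\dots,p-1$. Its coefficients follow recursively from (6.2), with denominators $A_0(s)$, $s\ge p$. These do not vanish at $\theta_0$. Hence the $u_j$ are regular on $Z_\mu$ near $\theta=\theta_0$, and they remain polynomial solutions of $D$ there. Their Wronskian, normalised to be $1$ at the origin, is
$$
Q(x)=1+Q_1x+\dots+Q_Mx^M . \tag{6.3}
$$
Degrees can only decrease in a limit. So $Q_M\ne0$ exactly when $U$ still has degrees $d$.

For odd $n$ the same argument applies to the basis $x^i+O(x^q)$ of $G$, because $A_0(\theta+s)\neq0$ at $\theta_0$ for $s\ge q$. No degree can drop at $\theta_0$, since $d$ and $e$ are the integer and the half-integer exponents at infinity. Thus $\mathcal X\to Z_\mu$ is an isomorphism near $\theta=\theta_0$. For even $n$ the spaces $U$ and $x^\theta G$ collide, and Appendix A replaces $\mathcal X$ by a chart that includes the logarithms. In both cases we obtain the following statement.

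**Lemma.** *Every point of $Z_\mu$ over $\theta_0$ is admissible, for some $x_m$ and $\Lambda_m$ with $\sum|\Lambda_m|=\ell$. Those with $Q_M\ne0$ are precisely all such admissible operators of type $\mu$, and $Z_\mu$ is smooth at them.*

By (5.1) and (4.7), every joint eigenvalue on $\mathcal H$ is therefore admissible. Conversely, let $D$ be admissible of type $\mu$ for the given $x_m$ and $\Lambda_m$. By the Lemma it is a joint eigenvalue on $\mathcal E_\mu$ at $y^0$. By (5.1) its generalised eigenspace is $[\Lambda]\otimes\mathcal G$, with $0\ne\mathcal G\subset\mathcal H_\mu$.

It remains to count the eigenvectors in $\mathcal G$. Since $\mathcal V$ is projective over $\mathcal R$, its localisation $\mathcal V_D$ has maximal depth over the regular local ring $\mathcal A_D$. By the Auslander–Buchsbaum formula it is free, necessarily of rank one.

The completion of $\mathcal V$ at $(\theta_0,w)$ consists of the $\Sigma$-invariant $\mathcal E_\mu$-valued power series in $\varepsilon$ and $y-y^0$. The completion of $\mathcal V_D$ is the image of an idempotent matrix series, whose constant term is the spectral projector on $[\Lambda]\otimes\mathcal G$. So the lowest homogeneous term of any element of this image lies in one of the spaces
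$$
\mathcal G\otimes N_r,\qquad N_r=\big([\Lambda]\otimes\mathbb C[\varepsilon,y-y^0]_r\big)^{\Sigma},
$$
where the subscript denotes the degree. Choose the least $r$ with $N_r\ne0$. Taking the term of degree $r$ is then a map of $\mathcal A$-modules to $\mathcal G\otimes N_r$. It is onto, as one sees by applying the idempotent to an element of $\mathcal G\otimes N_r$. Hence $\mathcal G$ is a quotient of a cyclic module, and so it is cyclic.

Finally, the form (5.3) is non-degenerate on $[\Lambda]\otimes\mathcal G$. The eigenspace is thus dual to $[\Lambda]\otimes(\mathcal G/\mathfrak m_D\mathcal G)$, where $\mathfrak m_D$ is the maximal ideal of $D$. This space has dimension $\dim[\Lambda]$. We have proved our first result.

**Theorem 1.** *For all distinct non-zero complex $x_1,\dots,x_N$, the joint eigenvalues of the Gaudin Hamiltonians with boundary terms on $\mathcal H$ are exactly the admissible operators. An admissible operator of type $\mu$ has exactly one eigenvector in $\mathcal H_\mu$, up to a factor. The corresponding eigenvalue of $\tau(\lambda)$ is given by (4.6).*

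## 7 Eigenspaces

For odd $n$ the exponents at infinity determine $\mu$. An eigenvalue of type $\mu$ therefore occurs only in $\mathcal H_\mu$, and its eigenspace in $\mathcal H$ is $W_\mu$.

For even $n$ an eigenvalue may occur for several labels. To locate it we must find the spectrum on each factor in (5.4). We set $\theta=\theta_0$.

The recursion for the $u_j$ does not depend on $\mu$ or on $\ell$. It therefore defines the coefficients $Q_r$ of (6.3) as operators on all of $\mathcal E$. They lie in the image of $\mathbb H$, and their matrix elements are homogeneous polynomials of degree $r$ in the variables $t_j=1/y_j$. Let $\mathcal E^{(M)}$ be the subspace in which exactly $M$ sites have $\Pi_j=0$. It is generated under $\mathfrak k$ by the spaces $\mathcal E_\mu$ with $|\mu''|=M$. Since (6.3) is an identity on the reduced variety $Z_\mu$, we have
$$
Q_r=0\ \text{ on }\ \mathcal E^{(M)}\quad\text{for } r>M. \tag{7.1}
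$$

The key observation concerns the limit $t_j=0$, in which the site $j$ disappears from the Lax matrix (4.4). Let $b\in\mathbb C^n$ satisfy $\Pi b=0$. Then $\mathfrak u b=0$, so inserting $b$ at the site $j$ is compatible with the quotient (4.3). At $t_j=0$ this insertion intertwines the operators of the chain of length $\ell-1$ with those of the chain of length $\ell$.

Apply (7.1) to the shorter chain. It shows that at $t_j=0$ the operator $Q_M$ annihilates every basis vector of $\mathcal E^{(M)}$ with $\Pi_j=0$. The image of a basis vector under $Q_M$ is thus divisible by $M$ distinct variables $t_j$. Since its degree is $M$, we conclude that
$$
Q_M=T\,\prod_jt_j^{\,1-\Pi_j}\quad\text{on }\mathcal E^{(M)}, \tag{7.2}
$$
where the matrix $T$ does not depend on the positions.

Let $\mu=\mu(C)$ be standard, and put $\mathcal I=Q_M\mathcal E_\mu$. By (7.2) this subspace does not depend on $y$. It is invariant under $H_j$ for every $y$. By (5.2) it is then invariant under all $\mathcal P_{jl}$ and $\Omega_j$, so it is an $\mathbb H$-submodule. It is non-zero by the Lemma, because admissible operators of type $\mu$ exist, as shown in Appendix B.

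Now let the $y_j$ be positive, with coincidences allowed. Then $Q_M$ is diagonalisable, so it is invertible on $\mathcal I$. Moreover, by the Lemma, $\mathcal I$ is the sum of the eigenspaces in $\mathcal E_\mu$ of the eigenvalues of type $\mu$.

Let $\mathbb S_{C'}$ be a composition factor of $\mathcal I$. The diagram $C'$ is compatible with $\mu$. If $C'\neq C$, the label $\mu(C')$ is obtained from $\mu$ by moving some points of $d$ to the left, which decreases $M$. By (7.1) the operator $Q_M$ then vanishes on $\mathcal E_{\mu(C')}$, and hence on its factor $\mathbb S_{C'}$. This contradicts invertibility. Since (5.4) has no multiplicities, it follows that
$$
\mathcal I\cong\mathbb S_C . \tag{7.3}
$$

Thus, for positive positions, an eigenvalue occurs on $\mathbb S_C$ if and only if its type is $\mu(C)$. At $y^0$, an eigenvalue of this type with highest weights $\Lambda$ has multiplicity $\dim[\Lambda]$ on $\mathbb S_C$, by Theorem 1. By (5.4) and (5.1), its multiplicity on $\mathcal H_{\tilde\mu}$ is one when $\tilde\mu$ is compatible with $C$, and zero otherwise. A common rescaling of the $x_m$ does not change the algebra of Hamiltonians, so we arrive at our second result.

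**Theorem 2.** *Suppose that all ratios $x_m/x_l$ are positive. Then the Hamiltonians are simultaneously diagonalisable. Let $D$ be an admissible operator of type $\mu$. For odd $n$ its eigenspace is $W_\mu$. For even $n$ one has $\mu=\mu(C)$ for a unique diagram $C$, and the eigenspace is*
$$
\bigoplus_{\tilde\mu\text{ compatible with }C}W_{\tilde\mu},
$$
*a sum of exactly $2^{\,q-|d\cap e|}$ inequivalent multiplets.*

The hypothesis holds, for example, when the $\alpha_m$ are real and $\xi/\nu$ is purely imaginary or zero. The number $n_C$ of levels with a given diagram follows from the triangular system $\dim\mathcal H_\mu=\sum_C n_C$, where the sum is over the diagrams compatible with $\mu$. Self-adjointness and Theorem 1 also show that, for positive $x_m$, every admissible operator has real coefficients.

It is instructive to return to $n=2$. Put $\Lambda_m=(2s_m,0)$ and $s=\sum s_m$. Then $d=\{M\}$, $e=\{2s-M\}$, and $\mathcal H_\mu$ is the sector of magnetisation $s-M$ along the axis of $K$. The Bethe equations of [7] are
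$$
\sum_m\frac{2s_m}{\lambda_i^2-\alpha_m^2}+\frac{\nu^2}{\xi^2-\nu^2\lambda_i^2}-\sum_{j\ne i}\frac{2}{\lambda_i^2-\lambda_j^2}=0,\qquad i=1,\dots,M. \tag{7.4}
$$
Let $Q$ be a polynomial with the roots $\xi^2-\nu^2\lambda_i^2$. Equations (7.4) say that $w/(xQ^2)$ has no residues at these roots. Hence $Q$ and $Q\int w/(xQ^2)\,dx$ span the kernel of an admissible operator with $d=\{M\}$. Its type must be standard, so *the equations (7.4) have no solution with $M>s$*.

In the range of Theorem 2, the levels of zero magnetisation are simple. Every other level is exactly a doublet, with magnetisations $\pm(s-M)$. Since the operator determines the $\lambda_i^2$, a doublet corresponds to at most one solution of (7.4). One Bethe vector for each solution therefore cannot span $\mathcal H$.

As an example of higher rank, take $p=q=2$ and four vector representations. The multiset $\{0,1,2,3\}$ carries two diagrams with two arcs. The arcs $(0,3),(1,2)$ give two levels, each of degeneracy $1+4+4+1=10$. The arcs $(0,1),(2,3)$ give six levels, each of degeneracy $4+3+3+4=14$.

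## 8 Conclusion

We have obtained the complete spectrum of the rational $g\ell(n)$ Gaudin model with boundary, for arbitrary highest weights and without assuming that the parameters are generic. In the self-adjoint range we have also found every joint eigenspace. For even $n$ the boundary places the model at a resonance. This produces the logarithms in (6.1) and a degeneracy that the symmetry $g\ell(q)\oplus g\ell(p)$ does not explain.

Some questions remain. We have not treated the non-diagonalisable reflection matrices, with $\nu=0$, nor the Jordan blocks that can arise outside the self-adjoint range. Our eigenvectors are characterised uniquely, but are not given by a closed formula. It would also be of interest to find explicit operators connecting the $2^\kappa$ multiplets of one level.

## Appendix A. The resonant case

Here we prove the Lemma for even $n$. In this case $\theta_0$ is an integer, with $0\le\theta_0\le p-q$.

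*Solutions at $\varepsilon=0$.* On $\mathcal X$, let $g_i=x^i+O(x^{\theta_0+q})$, with $\theta_0\le i<\theta_0+q$, be the normalised basis of $x^{\theta_0}G$. Since $D(x^\varepsilon g_i)=0$, its coefficients $\gamma_s$ satisfy
$$
A_0(s+\varepsilon)\,\gamma_s=-\sum_{r=1}^sA_r(s-r+\varepsilon)\,\gamma_{s-r}.
$$
For $\theta_0+q\le s<p$, the factor on the left has a simple zero at $\varepsilon=0$. But $Du_j=0$ gives $A_r(j)=0$ whenever $j\ge0$ and $j+r<p$. So each factor $A_r(s-r+\varepsilon)$ on the right is divisible by $\varepsilon$ in $\mathcal A$. Hence the $\gamma_s$ with $s<p$ are regular on $Z_\mu$ near $\varepsilon=0$.

Put $f_i=\sum_{s<p}\gamma_su_s$ and $h_i=(g_i-f_i)/\varepsilon=O(x^p)$. Then
$$
D(x^\varepsilon h_i)=-\varepsilon^{-1}D(x^\varepsilon f_i).
$$
The right hand side has regular coefficients, because $Df_i=0$. The recursion for $h_i$ has denominators $A_0(s+\varepsilon)$ with $s\ge p$, which do not vanish at $\varepsilon=0$. So $h_i$ is regular as well. Now $D$ annihilates
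$$
\frac{x^\varepsilon g_i-f_i}{\varepsilon}=\frac{x^\varepsilon-1}{\varepsilon}\,f_i+x^\varepsilon h_i ,
$$
and at $\varepsilon=0$ this function is $f_i\log x+h_i$. The $f_i$ are independent, since their orders are distinct. Thus every point of $Z_\mu$ over $\theta_0$ is admissible. By (4.7), it has type $\mu$ exactly when $Q_M\ne0$.

*The chart.* For a space $U$ with degrees $d$, let $\pi$ be the projection on $U$ along the monomials $x^j$, $j\notin d$. Put $T_\varepsilon=\pi+\varepsilon(1-\pi)$. Let $\mathcal Y$ consist of the triples $(\varepsilon,U,\Gamma)$ with the following properties:

- $U$ is as in $\mathcal X$, and $\Gamma$ is a space of polynomials with degrees $e$;
- $T_\varepsilon\Gamma$ has orders $\theta_0,\dots,\theta_0+q-1$ at $0$;
- either $\varepsilon=0$, or $\theta_0+\varepsilon$ is allowed in $\mathcal X$.

To such a triple we attach the monic operator with kernel
$$
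U+\Big\{\frac{x^\varepsilon-1}{\varepsilon}\,\pi\gamma+x^\varepsilon(1-\pi)\gamma\ :\ \gamma\in\Gamma\Big\}. \tag{A.1}
$$
For $\varepsilon\ne0$ the map $T_\varepsilon$ preserves degrees. The formula $G=x^{-\theta_0}T_\varepsilon\Gamma$ then identifies this part of $\mathcal Y$ with $\mathcal X$. For $\varepsilon=0$ we obtain exactly the admissible operators of type $\mu$, with $\Gamma$ as in Section 6.

*Smoothness.* Choose a basis $\gamma^1,\dots,\gamma^q$ of $\Gamma$. Inside the product of a line and two Schubert cells, $\mathcal Y$ is locally defined by the $q\theta_0$ equations
$$
T_\varepsilon\gamma^i\equiv0\pmod{x^{\theta_0}}.
$$
We claim that at $\varepsilon=0$ their differentials are independent, even when $\varepsilon$ is kept fixed.

Let $\delta^1,\dots,\delta^q$ be arbitrary polynomials of degree below $\theta_0$. The $\pi\gamma^i$ are independent and divisible by $x^{\theta_0}$. So there is a linear map $\beta$ into the polynomials of degree below $\theta_0$ which vanishes on those polynomials and satisfies $\beta\pi\gamma^i=\delta^i$. Deform $U$ to $(1+t\beta)U$, and $\gamma^i$ to $\gamma^i+t\delta^i$. Both spaces keep their degrees, while $\pi\gamma^i$ becomes $\pi\gamma^i+t\delta^i$. This proves the claim. Hence $\mathcal Y$ is smooth over the $\varepsilon$-line, and $\mathcal X$ is dense in it.

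*The map to $Z_\mu$.* The coefficients of the operator with kernel (A.1) are ratios of maximal minors of the matrix of derivatives of a basis. From the column belonging to $\gamma$, subtract $(x^\varepsilon-1)/\varepsilon$ times the column of derivatives of $\pi\gamma\in U$. Each minor becomes $x^{q\varepsilon}$ times a Laurent polynomial in $x$ whose coefficients are regular on $\mathcal Y$. The leading terms at $0$ and at $\infty$ show that the Wronskian is a non-zero multiple of $x^{qk}w$, with $\deg w=\ell$ and $w(0)\ne0$, also at $\varepsilon=0$. So the operator depends regularly on the point of $\mathcal Y$. By density it lies in $Z_\mu$.

*The inverse map.* Near a point of $Z_\mu$ with $\varepsilon=0$ and $Q_M\ne0$, put
$$
U=\operatorname{span}\{u_j\},\qquad \Gamma=\operatorname{span}\{f_i+\varepsilon\pi h_i+(1-\pi)h_i\}.
$$
These spaces depend regularly on the point, and $T_\varepsilon$ sends the displayed basis of $\Gamma$ to the $g_i$. The space $\Gamma$ has degrees $e$ on the dense image of $\mathcal X$. It also has degrees $e$ at the given point, whose type is $\mu$, and therefore in a neighbourhood of it. The two regular maps are mutually inverse on dense subsets. So they are mutually inverse local isomorphisms, and the Lemma follows.

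## Appendix B. Arc diagrams

*Composition factors.* Let $\beta$ and $\gamma$ be finite sets of non-negative integers, with $|\beta|\ge|\gamma|$. They encode a pair of partitions in the same way as $d$ encodes $\mu''$ in (3.2). To this pair belongs a Specht module of the degenerate cyclotomic Hecke algebra of level two with charges $|\beta|$ and $|\gamma|$.

Brundan and Kleshchev [23] proved that its composition multiplicities are given by a canonical basis. Leclerc and Miyachi [19] computed this basis; see also [24] for the formulation in terms of arcs. The result is as follows. All multiplicities are zero or one. The composition factors are labelled by the non-crossing arc diagrams on the single points of $\beta\sqcup\gamma$ such that each arc joins $\beta$ to $\gamma$, and each unmatched single point lies in $\beta$ and beneath no arc. The factor depends only on the multiset and the arcs.

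We apply this with
$$
\beta=d,\qquad \gamma=e\cup\{0,\dots,\theta_0-1\}.
$$
The charges are $p$ and $n/2$. They differ by the common amount $n$ from the shifts $-q$ and $k=-n/2$ found in Section 5. The formula for the joint eigenvalues of the $X_j$, counted with algebraic multiplicity, extends from large integers $k$ to all $k$. So $\mathcal E_\mu$ has the same formal character as the shifted Specht module. The formal characters of simple $\mathbb H$-modules are linearly independent [25], and hence the two modules have the same composition factors.

It remains to remove the points added to $e$. Let $\sigma$ be the number of points of $\{0,\dots,\theta_0-1\}\setminus d$. They are the lowest single points of $\beta\sqcup\gamma$ and they all lie in $\gamma$. So they are the left ends of $\sigma$ nested arcs. Deleting these arcs leaves a compatible diagram in the sense of Section 5.

Conversely, such a diagram has $p-q-\theta_0+\sigma\ge\sigma$ unmatched single points $\geq\theta_0$. The deleted arcs are restored uniquely by using the lowest $\sigma$ of them. This bijection does not depend on which end of each remaining arc belongs to $d$, and (5.4) follows.

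*Existence of operators of a given standard type.* Let $\mu=\mu(C)$. Define $\iota(a)=a$ for $a\in d\cap e$. For $a\in e\setminus d$, let $\iota(a)$ be the left end of the arc ending at $a$. Put $d'=\iota(e)$. For each $\delta\in d$ choose a generic polynomial $v_\delta$ of degree $\delta$, required to be divisible by $x^{\theta_0}$ when $\delta\in d'$. The span of the $v_\delta$ with $\delta\in d'$ then has orders $\theta_0,\dots,\theta_0+q-1$ at $0$.

The span $U$ of all the $v_\delta$ has orders $0,\dots,p-1$. To see this, consider the determinant of their coefficients of $1,\dots,x^{p-1}$. Assign the $\theta_0$ smallest elements of $d\setminus d'$ to the first $\theta_0$ columns, in increasing order. The other elements of $d$ are all at least $\theta_0$, and we assign them to the remaining columns, also in increasing order. This selects a non-zero monomial in independent coefficients, so the determinant is generically non-zero.

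Finally, let $\Gamma$ be spanned by $v_a$ for $a\in d\cap e$, and by $v_{\iota(a)}+x^a$ for $a\in e\setminus d$. Then $(0,U,\Gamma)$ is a point of $\mathcal Y$, and it defines an admissible operator of type $\mu$.

## References

[1] M. Gaudin, *Diagonalisation d'une classe d'hamiltoniens de spin*, J. Physique 37 (1976) 1087.

[2] E. K. Sklyanin, *Separation of variables in the Gaudin model*, J. Soviet Math. 47 (1989) 2473.

[3] B. Feigin, E. Frenkel and N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, Commun. Math. Phys. 166 (1994) 27.

[4] D. Talalaev, *The quantum Gaudin system*, Funct. Anal. Appl. 40 (2006) 73.

[5] E. Mukhin, V. Tarasov and A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009) 909; arXiv:0711.4079.

[6] E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.

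[7] N. Cirilo António, N. Manojlović, E. Ragoucy and I. Salom, *Algebraic Bethe ansatz for the $s\ell(2)$ Gaudin model with boundary*, arXiv:1412.1396.

[8] K. Hao, J. Cao, T. Yang and W.-L. Yang, *Exact solution of the XXX Gaudin model with the generic open boundaries*, arXiv:1408.3012.

[9] I. Salom, N. Manojlović and N. Cirilo António, *Generalized $s\ell(2)$ Gaudin algebra and corresponding Knizhnik–Zamolodchikov equation*, Nucl. Phys. B 939 (2019) 358.

[10] W.-L. Yang, Y.-Z. Zhang and R. Sasaki, *$A_{n-1}$ Gaudin model with open boundaries*, arXiv:hep-th/0507148.

[11] N. Crampé and C. A. S. Young, *Integrable models from twisted half-loop algebras*, J. Phys. A 40 (2007) 5491.

[12] B. Vicedo and C. A. S. Young, *Cyclotomic Gaudin models: construction and Bethe ansatz*, Commun. Math. Phys. 343 (2016) 971.

[13] I. Lukyanenko, P. Isaac and J. Links, *On the boundaries of quantum integrability for the spin-1/2 Richardson–Gaudin system*, arXiv:1405.7451.

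[14] E. Mukhin and A. Varchenko, *Quasi-polynomials and the Bethe ansatz*, arXiv:math/0604048.

[15] E. Mukhin, V. Tarasov and A. Varchenko, *On reality property of Wronski maps*, arXiv:0710.5856.

[16] A. Ilin, J. Kamnitzer and L. Rybnikov, *Gaudin models and moduli space of flower curves*, arXiv:2407.06424.

[17] M. Ibañez, J. Links, G. Sierra and S.-Y. Zhao, *Exactly solvable pairing model for superconductors with a $p+ip$-wave symmetry*, arXiv:0810.0340.

[18] J. Links, I. Marquette and A. Moghaddam, *Exact solution of the $p+ip$ Hamiltonian revisited: duality relations in the hole-pair picture*, arXiv:1502.06600.

[19] B. Leclerc and H. Miyachi, *Constructible characters and canonical bases*, Represent. Theory 8 (2004) 72; arXiv:math/0303385.

[20] C. Bonnafé and R. Rouquier, *Cellules de Calogero–Moser*, arXiv:1302.2720.

[21] N. Jacon and A. Lacabanne, *On Calogero–Moser cellular characters for imprimitive complex reflection groups*, arXiv:2204.01014.

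[22] T. Arakawa and T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra 209 (1998) 288.

[23] J. Brundan and A. Kleshchev, *The degenerate analogue of Ariki's categorification theorem*, Math. Z. 266 (2010) 877; arXiv:0901.0057.

[24] J. Brundan and C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$*, arXiv:0812.1090.

[25] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005, Chapter 5.
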